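\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
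\newcommand{\alg}[1]{#1\text{-}\mathbf{alg}}
\newcommand{\coalg}[1]{#1\text{-}\mathbf{coalg}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\homl}{\mathrm{hom}_\ell}
\newcommand{\homr}{\mathrm{hom}_r}
\newcommand{\hhoml}{\widehat{\mathrm{hom}}_\ell}
\newcommand{\hhomr}{\widehat{\mathrm{hom}}_r}

\begin{document}

\title[Products of cells]{Products of cells and monoidal algebraic model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riehl's cellularity and uniqueness theorems classify the two-variable adjunctions out of a pair of cofibrantly generated algebraic weak factorization systems by coalgebra structures on the pushout-products of the generators. We give a short proof of both theorems. It rests on the observation that a lift against a cofree coalgebra is canonical exactly when it is canonical on each cell. Applied in two variables, this yields a symmetric description of the required structure in terms of products of cells. The argument needs no vertical composition of algebras or coalgebras and no analysis of the small object argument. The classification of algebraic Quillen two-variable adjunctions follows.
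\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Monoidal algebraic model structures, defined by Riehl in \cite{riehlmonoidal}, are monoidal model structures in which the pushout-product axiom is witnessed by functors. The cofibrations and fibrations come from \emph{algebraic weak factorization systems}, abbreviated \emph{awfs}, whose left maps are coalgebras for a comonad and whose right maps are algebras for a monad. One asks that the pushout-product and the two pullback-homs lift to the categories of coalgebras and algebras, and that the three lifted functors correspond to each other under the formation of mates. Such a triple is called a \emph{two-variable adjunction of awfs}.

The main result of \cite{riehlmonoidal} reduces all of this structure to the generators. Suppose the two source awfs are generated by categories of arrows $\I$ and $\J$, and let the target awfs be arbitrary. The \emph{cellularity theorem} says that any functorial choice of coalgebra structures on the pushout-products $u \hot v$, for $u \in \I$ and $v \in \J$, extends to a two-variable adjunction of awfs. The \emph{uniqueness theorem} says that it does so in only one way. Our purpose is to give a simpler proof of these two statements.

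The original proof of existence goes through a criterion that recognizes adjunctions of awfs by their effect on vertical composites of algebras \cite[\S 5]{riehlmonoidal}, followed by a computation showing that the criterion survives extension in the other variable \cite[\S 6.2]{riehlmonoidal}. Uniqueness is proved separately, by following the pushout-product through each stage of Garner's small object argument \cite[\S 6.3]{riehlmonoidal}. Later work has clarified parts of this picture. Cheng, Gurski, and Riehl \cite{cgr} organize the calculus of multivariable mates. Bourke and Garner \cite[\S 6]{bourkegarner} give a conceptual proof of the one-variable theorem of \cite{riehlalgebraic}, using double categories of lifting operations; see also \cite{bourke}. Their argument also depends on vertical composition, which pushout-products do not preserve. We do not know of a proof of the two-variable theorem in the literature other than the original one.

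Our proof imitates the familiar description of the cells of a product of CW complexes. An awfs singles out one \emph{canonical} solution to each lifting problem between a coalgebra and an algebra. When the awfs is cofibrantly generated, a \emph{cell} of the middle object of a factorization is a canonical lift of a generator against the right factor. We show that a map out of the middle object is a canonical lift if and only if it is one on every cell. Now lifts for pushout-products of generators can be extended to all coalgebras one variable at a time, in either of two orders. Each order produces one of the lifted pullback-homs. In both cases a map $d$ out of a tensor product of middle objects turns out to be a chosen lift precisely when
\[ d \cdot (a \otimes b) \text{ is canonical for all cells } a \text{ and } b. \]
This condition does not mention the order, so the two pullback-homs are compatible. The same condition gives the coassociativity of the structure on a pushout-product. Uniqueness holds because each extension was forced.

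Several ingredients are borrowed. Extending one variable at a time, by transposing lifting functions, is the strategy of \cite{riehlmonoidal}, where the one-variable version is credited to Shulman. That an isomorphism between algebras and lifting functions already implies a universal property is due to Garner \cite[Appendix A]{garner}. Our reading of the distributive law, and the recovery of coalgebras from lifting functions, follow \cite[\S\S 2.5, 2.7]{bourkegarner}. Treating chosen fillers as a distinguished class of maps recalls Dakin's thin simplices \cite{dakin} and Nikolaus's distinguished fillers \cite{nikolaus}, and Athorne \cite{athorne} identifies coalgebras with cell complexes in the topological case. Our induction over cells is the standard fact that a free algebra has no proper subalgebra containing its generators. Swan \cite{swan} treats the small object argument as an inductive definition, and Cavallo and Sattler \cite{cavallosattler} extract a different induction principle from its transfinite construction. What we add is the cell criterion and its use in place of vertical composition.

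In \S\ref{prelimsec} we recall canonical lifts and cofibrant generation. In \S\ref{adjsec} we define two-variable adjunctions of awfs and restate the condition on mates as an equality of lifting functions. We prove the cell criterion in \S\ref{cellsec} and the cellularity and uniqueness theorems in \S\ref{mainsec}. The consequence for model categories is drawn in \S\ref{quillensec}. From \cite{riehlmonoidal} we take only definitions.

\section{Preliminaries on algebraic weak factorization systems}\label{prelimsec}

This section fixes notation. Morphisms in an arrow category $\N^\two$ are written as pairs $w = (w_0,w_1)$, with the domain component first.

\subsection{Canonical lifts}

A \emph{functorial factorization} on $\N$ writes each arrow $k$, functorially, as a composite $Rk \cdot Lk$ through an object $Ek$. It comes with natural maps $\vec\epsilon_k = (1,Rk) \colon Lk \to k$ and $\vec\eta_k = (Lk,1) \colon k \to Rk$.

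\begin{defn}[Grandis--Tholen \cite{gt}, Garner \cite{garner}]
An \emph{awfs} $(\bL,\bR)$ is a functorial factorization with a comultiplication $\vec\delta = (1,\delta)$ making $(L,\vec\epsilon\,)$ a comonad and a multiplication $\vec\mu = (\mu,1)$ making $(R,\vec\eta\,)$ a monad, such that $(\delta,\mu) \colon LR \Rightarrow RL$ is a distributive law. The content of the last condition is the equation
\begin{equation}\label{dist}
\delta_k \cdot \mu_k = \mu_{Lk} \cdot E(\delta_k,\mu_k) \cdot \delta_{Rk}.
\end{equation}
\end{defn}

An $\bL$-coalgebra structure on $j$ is a map $s \colon \cod j \to Ej$ such that $\vec s = (1,s) \colon j \to Lj$ is a section of $\vec\epsilon_j$ and $\delta_j \cdot s = E(\vec s\,) \cdot s$. Dually, an $\bR$-algebra structure on $f$ is given by a map $p \colon Ef \to \dom f$, and we put $\vec p = (p,1) \colon Rf \to f$. Arrows of the form $Lk$ and $Rk$ always carry their cofree and free structures $\delta_k$ and $\mu_k$.

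A \emph{lifting problem} is a morphism $x \colon j \to f$ of $\N^\two$. Every map $d \colon \cod j \to \dom f$ is a solution to exactly one lifting problem, namely $(dj,fd)$. When $(j,s)$ is a coalgebra and $(f,p)$ is an algebra, the \emph{canonical solution} to $x$ is
\[ p \cdot E(x) \cdot s. \]
We say that $d$ is \emph{canonical for $(j,f)$} if it is the canonical solution to the problem that it solves. In particular, two canonical maps solving the same problem are equal. Two further facts are immediate from the formula and the (co)monad laws.
\begin{itemize}
\item[(C1)] If $d$ is canonical for $(j,f)$, $w \colon j' \to j$ is a coalgebra map, and $w' \colon f \to f'$ is an algebra map, then $w'_0 \cdot d \cdot w_1$ is canonical for $(j',f')$.
\item[(C2)] The structure map $s$ is the canonical solution to $\vec\eta_j \colon j \to Rj$, and the structure map $p$ is the canonical solution to $\vec\epsilon_f \colon Lf \to f$.
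\end{itemize}

\subsection{Cofibrant generation}

A \emph{category of arrows} is a category $\J$ with a functor to $\N^\two$, which we suppress from the notation. An object of $\J^\boxslash$ is an arrow $f$ with a chosen solution to every problem $v \to f$ with $v \in \J$, the choices being natural in $v$. A morphism of $\J^\boxslash$ is a square that preserves the chosen solutions. Given a functor $\J \to \coalg{\bL}$ over $\N^\two$, canonical solutions define a functor $\alg{\bR} \to \J^\boxslash$ over $\N^\two$, by (C1).

\begin{defn}[Garner \cite{garner}]\label{gendefn}
We say that $\J$ \emph{generates} $(\bL,\bR)$ if it is equipped with a functor $\J \to \coalg{\bL}$ over $\N^\two$, called the \emph{unit}, for which $\alg{\bR} \to \J^\boxslash$ is an isomorphism. We then regard objects of $\J$ as coalgebras by means of the unit.
\end{defn}

The cofibrantly generated awfs of \cite{riehlmonoidal} are those produced by Garner's small object argument, and they satisfy this definition \cite[Theorem 4.4]{garner}. We use nothing else about them. In particular, $\J$ need not be small.

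\section{Two-variable adjunctions of algebraic weak factorization systems}\label{adjsec}

We first recall the structure to be classified and then give a description of it that is easier to work with.

\begin{ntn}\label{setting}
Let $(\otimes,\homl,\homr) \colon \K \times \M \to \N$ be a two-variable adjunction, so that there are natural bijections
\[ \N(A \otimes B, X) \cong \M(B,\homl(A,X)) \cong \K(A,\homr(B,X)). \]
As in \cite{riehlmonoidal}, $\K$ and $\M$ have pullbacks and $\N$ has pushouts. These categories carry awfs $(\bC',\bF')$, $(\bC,\bF)$, and $(\bL,\bR)$, with middle objects $Q'$, $Q$, and $E$ respectively. The letters $i$, $j$, and $f$ denote arrows of $\K$, $\M$, and $\N$.
\end{ntn}

The pushout-product $\hot$ and the pullback-homs $\hhoml$ and $\hhomr$ form a two-variable adjunction of arrow categories. Thus a lifting problem has three equivalent forms
\[ x \colon i \hot j \to f, \qquad x^\ell \colon j \to \hhoml(i,f), \qquad x^r \colon i \to \hhomr(j,f). \]
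A map $d \colon \cod i \otimes \cod j \to \dom f$ has transposes $d^\ell$ and $d^r$ as well, and $d$ solves $x$ if and only if $d^\ell$ solves $x^\ell$, if and only if $d^r$ solves $x^r$.

\subsection{Lifted functors and mates}

Consider functors
\begin{equation}\label{lifts}
\begin{aligned}
T &\colon \coalg{\bC'} \times \coalg{\bC} \to \coalg{\bL}, \\
H_\ell &\colon (\coalg{\bC'})^\op \times \alg{\bR} \to \alg{\bF}, \\
H_r &\colon (\coalg{\bC})^\op \times \alg{\bR} \to \alg{\bF'}
\end{aligned}
\end{equation}
lifting $\hot$, $\hhoml$, and $\hhomr$. For arbitrary arrows $i,j,f$, let $z$, $p^\ell$, and $p^r$ be the structure maps of $T(C'i,Cj)$, $H_\ell(C'i,Rf)$, and $H_r(Cj,Rf)$. The natural transformations \emph{characterizing} the three functors are
\begin{align*}
\lambda_{i,j} &= E(\vec\epsilon_i \hot \vec\epsilon_j) \cdot z &&\colon\ Q'i \otimes Qj \to E(i \hot j), \\
\rho^\ell_{i,f} &= p^\ell \cdot Q\,\hhoml(\vec\epsilon_i,\vec\eta_f) &&\colon\ Q\,\hhoml(i,f) \to \homl(Q'i,Ef), \\
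\rho^r_{j,f} &= p^r \cdot Q'\,\hhomr(\vec\epsilon_j,\vec\eta_f) &&\colon\ Q'\,\hhomr(j,f) \to \homr(Qj,Ef).
\end{align*}
This is the usual correspondence between lifted functors and natural transformations \cite{johnstone}. For example, $\lambda$ is the only natural transformation for which $T((i,s),(j,t))$ always has structure map $\lambda_{i,j} \cdot (s \otimes t)$.

The three transformations are \emph{parameterized mates} if $\rho^\ell_{i,-}$ is the mate of $\lambda_{i,-}$ for each $i$ and $\rho^r_{j,-}$ is the mate of $\lambda_{-,j}$ for each $j$. Explicitly, this says that for all arrows $i,j,f$ and all $x \colon i \hot j \to f$,
\begin{equation}\label{mates}
\bigl(E(x) \cdot \lambda_{i,j}\bigr)^\ell = \rho^\ell_{i,f} \cdot Q(x^\ell)
\quad\text{and}\quad
\bigl(E(x) \cdot \lambda_{i,j}\bigr)^r = \rho^r_{j,f} \cdot Q'(x^r).
\end{equation}
Indeed, the cases $x^\ell = 1$ and $x^r = 1$ of these two equations are the defining formulas for the mates, and the general case follows from them by naturality of $\lambda$.

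\begin{defn}[Riehl {\cite[\S 4.3]{riehlmonoidal}}]
A \emph{two-variable adjunction of awfs} $(\bC',\bF') \times (\bC,\bF) \to (\bL,\bR)$ is a triple of lifted functors \eqref{lifts} whose characterizing transformations are parameterized mates.
\end{defn}

\subsection{Lifting functions}

Each of the three functors gives a way to solve lifting problems, and we can compare them on that basis.

\begin{defn}
Let $\cA$ and $\cB$ be categories of arrows in $\K$ and $\M$. A \emph{lifting function} $\phi$ on $\cA \times \cB$ assigns a solution $\phi(x)$ to each problem $x \colon i \hot j \to f$ with $i \in \cA$, $j \in \cB$, and $f \in \alg{\bR}$, naturally in $i$, $j$, and $f$. A map is \emph{$\phi$-chosen for $(i,j,f)$} if it is the solution that $\phi$ assigns to the problem it solves.
\end{defn}

A lift $\cA \times \cB \to \coalg{\bL}$ of $\hot$ \emph{induces} a lifting function on $\cA \times \cB$, which solves $x$ canonically. A lift $\cA^\op \times \alg{\bR} \to \alg{\bF}$ of $\hhoml$ induces one on $\cA \times \coalg{\bC}$, which solves $x^\ell$ canonically and transposes the result. Likewise a lift of $\hhomr$ induces one on $\coalg{\bC'} \times \cB$. In all three cases (C2) shows that the lifted functor is determined by the lifting function it induces.

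For any arrows $i,j,f$ and any $x \colon i \hot j \to f$, put
\[ \bar x = \vec\eta_f \cdot x \cdot (\vec\epsilon_i \hot \vec\epsilon_j) \colon C'i \hot Cj \to Rf. \]
If $(i,s)$ and $(j,t)$ are coalgebras and $(f,p)$ is an algebra, then $x = \vec p \cdot \bar x \cdot (\vec s \hot \vec t\,)$. Here $\vec s$ and $\vec t$ are coalgebra maps and $\vec p$ is an algebra map. Hence every lifting function on $\coalg{\bC'} \times \coalg{\bC}$ satisfies
\begin{equation}\label{reduce}
\phi(x) = p \cdot \phi(\bar x) \cdot (s \otimes t),
\end{equation}
and so is determined by its values on the problems $\bar x$.

\begin{lem}\label{mateslem}
Lifted functors $T$, $H_\ell$, $H_r$ form a two-variable adjunction of awfs if and only if they induce the same lifting function.
\end{lem}

\begin{proof}
The solution to $\bar x$ given by $T$ is
\[ \mu_f \cdot E(\vec\eta_f) \cdot E(x) \cdot E(\vec\epsilon_i \hot \vec\epsilon_j) \cdot z = E(x) \cdot \lambda_{i,j}. \]
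The one given by $H_\ell$ is the transpose of
\[ p^\ell \cdot Q\,\hhoml(\vec\epsilon_i,\vec\eta_f) \cdot Q(x^\ell) \cdot Q(\vec\epsilon_j) \cdot \delta_j = \rho^\ell_{i,f} \cdot Q(x^\ell). \]
Symmetrically, the one given by $H_r$ is the transpose of $\rho^r_{j,f} \cdot Q'(x^r)$. So \eqref{mates} says that the three lifting functions agree on every $\bar x$. By \eqref{reduce}, this holds exactly when they are equal.
\end{proof}

\section{The cell criterion}\label{cellsec}

The two results of this section concern a single awfs, which we call $(\bL,\bR)$. They will be applied to the awfs of Notation \ref{setting}: the first to all three, the second to the two that are cofibrantly generated.

\subsection{Canonical lifts compose}

Equation \eqref{dist} says that $\delta_k \cdot \mu_k$ is the canonical solution to $(\delta_k,\mu_k) \colon LRk \to RLk$, as noted in \cite[\S 2.5]{bourkegarner}. This is the universal case of the following statement.

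\begin{lem}\label{composelem}
Let $(j,s)$ be a coalgebra, $(f,p)$ an algebra, and $k$ any arrow. If $c \colon \cod j \to Ek$ is canonical for $(j,Rk)$ and $d \colon Ek \to \dom f$ is canonical for $(Lk,f)$, then $dc$ is canonical for $(j,f)$.
\end{lem}

\begin{proof}
Let $x \colon j \to Rk$ and $y \colon Lk \to f$ be the problems solved by $c$ and $d$. Then
\[ dc = \bigl(p \cdot E(y)\bigr) \cdot (\delta_k \cdot \mu_k) \cdot \bigl(E(x) \cdot s\bigr). \]
The middle factor is canonical for $(LRk,RLk)$. The right factor is the codomain component of the coalgebra map $L(x) \cdot \vec s \colon j \to LRk$. The left factor is the domain component of the algebra map $\vec p \cdot R(y) \colon RLk \to f$. Apply (C1).
\end{proof}

\subsection{Induction over cells}

For a cofibrantly generated awfs, Lemma \ref{composelem} has a converse.

\begin{defn}
Suppose $\J$ generates $(\bL,\bR)$, and let $k$ be any arrow. A \emph{cell} of $Ek$ is a pair $(v,c)$ with $v \in \J$ and $c \colon \cod v \to Ek$ canonical for $(v,Rk)$.
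\end{defn}

\begin{ex}
For the awfs on sets generated by $\emptyset \to 1$, a map $k \colon A \to B$ factors through $Ek = A \sqcup B$, and the cells are the elements of the summand $B$. An algebra is a map with a chosen section. A map from $A \sqcup B$ to the domain of an algebra is canonical exactly when it sends $B$ into the image of the section.
\end{ex}

\begin{thm}[Cell criterion]\label{cellthm}
Suppose $\J$ generates an awfs $(\bL,\bR)$ on a category with pullbacks. Let $k$ be an arrow and $f \colon X \to Y$ an algebra. A map $d \colon Ek \to X$ is canonical for $(Lk,f)$ if and only if $dc$ is canonical for $(v,f)$ for every cell $(v,c)$ of $Ek$.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{composelem}. Suppose conversely that $d$ satisfies the condition, and let $e$ be the canonical solution to the problem solved by $d$. Then $fd = fe$, so $d$ and $e$ have an equalizer $m \colon S \to Ek$, obtained by pulling back the diagonal $X \to X \times_Y X$ along $(d,e)$. We show that $m$ is a split epimorphism, which gives $d = e$.

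Given a problem $x \colon v \to Rk \cdot m$ with $v \in \J$, let $c$ be the canonical solution to the composite problem $(m,1) \cdot x \colon v \to Rk$.
\[
\xymatrix@C=42pt{
\dom v \ar[d]_v \ar[r]^-{x_0} & S \ar[r]^-m & Ek \ar[d]^{Rk} \ar@<.6ex>[r]^-d \ar@<-.6ex>[r]_-e & X \\
\cod v \ar[rr]_-{x_1} \ar[urr]_(.6){c} \ar@{-->}[ur]^-{c'} & & \cod k
}
\]
Then $(v,c)$ is a cell. Both $dc$ and $ec$ are canonical for $(v,f)$, the first by hypothesis and the second by Lemma \ref{composelem}. They solve the same problem, because $dcv = dmx_0 = emx_0 = ecv$ and $fdc = fec$. Hence $dc = ec$, and $c = mc'$ for a unique $c'$.

Since $m$ is monic, $c'$ solves $x$, and these solutions are natural in $v$. They make $Rk \cdot m$ an object of $\J^\boxslash \cong \alg{\bR}$, in such a way that $(m,1) \colon Rk \cdot m \to Rk$ is an algebra map. The unit $\vec\eta_k = (Lk,1)$ factors through $(m,1)$, because $d \cdot Lk = e \cdot Lk$. As $Rk$ is the free algebra on $k$, this factorization extends to an algebra map $Rk \to Rk \cdot m$. Its composite with $(m,1)$ is an algebra endomorphism of $Rk$ that fixes the unit, and so is the identity. Thus $m$ has a section.
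\end{proof}

\section{The cellularity and uniqueness theorems}\label{mainsec}

We return to Notation \ref{setting} and assume that $\I$ generates $(\bC',\bF')$ and that $\J$ generates $(\bC,\bF)$. The awfs $(\bL,\bR)$ is arbitrary.

\subsection{Extension in one variable}

\begin{lem}\label{extlem}
A lifting function $\gamma$ on $\cA \times \J$ has exactly one extension $\phi$ to $\cA \times \coalg{\bC}$ that is induced by a lift of $\hhoml$. For $i \in \cA$, any arrow $j$, and any algebra $f$, a map $d \colon \cod i \otimes Qj \to \dom f$ is $\phi$-chosen for $(i,Cj,f)$ if and only if $d \cdot (1 \otimes b)$ is $\gamma$-chosen for $(i,v,f)$ for every cell $(v,b)$ of $Qj$.
\end{lem}

\begin{proof}
By transposition, a lifting function on $\cA \times \J$ is the same thing as a lift $\cA^\op \times \alg{\bR} \to \J^\boxslash$ of $\hhoml$. Naturality in $\J$ gives the lift on objects, and naturality in the other two variables gives it on morphisms. Since $\alg{\bF} \to \J^\boxslash$ is an isomorphism, there is exactly one lift $\cA^\op \times \alg{\bR} \to \alg{\bF}$ whose induced lifting function restricts to $\gamma$. The second assertion is Theorem \ref{cellthm}, applied to $d^\ell$ and the $\bF$-algebra $\hhoml(i,f)$.
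\end{proof}

We call $\phi$ the \emph{extension of $\gamma$ in the second variable}. Symmetrically, a lifting function on $\I \times \cB$ has an \emph{extension in the first variable}, which is induced by a lift of $\hhomr$ and is detected on the cells of $Q'i$.

\subsection{The classification}

\begin{thm}[Cellularity and uniqueness; Riehl {\cite[\S 6]{riehlmonoidal}}]\label{mainthm}
Restricting $T$ along the two units gives a bijection between two-variable adjunctions of awfs $(\bC',\bF') \times (\bC,\bF) \to (\bL,\bR)$ and lifts
\[
\xymatrix{
\I \times \J \ar[d] \ar@{-->}[r]^-\Gamma & \coalg{\bL} \ar[d] \\
\K^\two \times \M^\two \ar[r]_-{\hot} & \N^\two.
}
\]
In particular, a two-variable adjunction of awfs exists if and only if such a lift does.
\end{thm}

\begin{proof}
Fix $\Gamma$, and let $\gamma$ be the lifting function that it induces on $\I \times \J$. Extend $\gamma$ in the second variable and then in the first to obtain a lifting function $\phi$ on $\coalg{\bC'} \times \coalg{\bC}$. Extend in the opposite order to obtain $\psi$. By construction, $\phi$ is induced by a lift $H_r$ of $\hhomr$ and $\psi$ by a lift $H_\ell$ of $\hhoml$.

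\smallskip
\emph{Uniqueness.} Consider a two-variable adjunction of awfs that restricts to $\Gamma$. By Lemma \ref{mateslem}, its three functors induce a single lifting function $\chi$, which extends $\gamma$. The restriction of $\chi$ to $\I \times \coalg{\bC}$ is induced by a lift of $\hhoml$, so it is the extension of $\gamma$ in the second variable. Since $\chi$ is also induced by a lift of $\hhomr$, it is the further extension in the first variable. So $\chi = \phi$, and this determines all three functors.

\smallskip
\emph{The two extensions agree.} Let $i$ and $j$ be arrows, $f$ an algebra, and $d \colon Q'i \otimes Qj \to \dom f$ a map. Two applications of Lemma \ref{extlem} show that $d$ is $\phi$-chosen for $(C'i,Cj,f)$ if and only if
\begin{equation}\label{product}
\begin{gathered}
d \cdot (a \otimes b) \text{ is canonical for } (\Gamma(u,v),f) \\
\text{for all cells } (u,a) \text{ of } Q'i \text{ and } (v,b) \text{ of } Qj.
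\end{gathered}
\end{equation}
Applying the lemma in the opposite order gives the same condition for $\psi$. Hence $\phi$ and $\psi$ agree on cofree coalgebras, and $\phi = \psi$ by \eqref{reduce}.

\smallskip
\emph{The lifted pushout-product.} It remains to find a lift $T$ that induces $\phi$. Then $(T,H_\ell,H_r)$ is a two-variable adjunction of awfs by Lemma \ref{mateslem}, and $T$ restricts to $\Gamma$ because $\phi$ restricts to $\gamma$.

For coalgebras $i$ and $j$, put $k = i \hot j$ and $z = \phi(\vec\eta_k) \colon \cod k \to Ek$. Since $z$ solves $\vec\eta_k$, the map $\vec z = (1,z) \colon k \to Lk$ is a section of $\vec\epsilon_k$. For any $w \colon k \to k'$ in $\N^\two$, naturality of $\phi$ with respect to the algebra map $R(w)$ gives
\[ \phi(\vec\eta_{k'} \cdot w) = \phi(R(w) \cdot \vec\eta_k) = E(w) \cdot z. \]
If $w$ is a pushout-product of coalgebra maps, the left side is $\phi(\vec\eta_{k'}) \cdot w_1$, so $\vec z$ is natural in the coalgebras $i$ and $j$. If $w$ is a problem $x \colon k \to f$ against an algebra $(f,p)$, composing with $p$ gives $\phi(x) = p \cdot E(x) \cdot z$. Therefore $T(i,j) = (k,z)$ is the required lift, provided that
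\begin{equation}\label{coassoc}
\delta_k \cdot z = E(\vec z\,) \cdot z.
\end{equation}

Suppose first that $i$ and $j$ are cofree. Both sides of \eqref{coassoc} solve the problem $(LLk,z) \colon k \to RLk$. Indeed, composing either with $k$ gives $LLk$, because $z \cdot k = Lk$; and composing either with $RLk$ gives $z$, because $RLk \cdot \delta_k = 1$ and $RLk \cdot E(\vec z\,) \cdot z = z \cdot Rk \cdot z = z$. So it suffices to show that both are $\phi$-chosen. The right side is, since $z$ is $\phi$-chosen and $R(\vec z\,)$ is an algebra map. For the left side, \eqref{product} shows that each $z \cdot (a \otimes b)$ is canonical for $(\Gamma(u,v),Rk)$. By (C2), $\delta_k$ is canonical for $(Lk,RLk)$. By Lemma \ref{composelem}, each $\delta_k \cdot z \cdot (a \otimes b)$ is then canonical for $(\Gamma(u,v),RLk)$. So $\delta_k \cdot z$ is $\phi$-chosen, by \eqref{product} again.

For general coalgebras $(i,s)$ and $(j,t)$, consider $w = \vec s \hot \vec t \colon k \to C'i \hot Cj$. The two sides of \eqref{coassoc} are natural with respect to $w$, so by the cofree case they agree after composition with $E(L(w))$. This map is a split monomorphism, because $w$ has the retraction $\vec\epsilon_i \hot \vec\epsilon_j$. Hence \eqref{coassoc} holds.
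\end{proof}

\begin{rmk}
The proof also identifies the characterizing transformation. Taking $x = 1$ in the proof of Lemma \ref{mateslem} and applying \eqref{product}, we see that $\lambda_{i,j}$ is the unique solution to $\bar 1 \colon C'i \hot Cj \to R(i \hot j)$ that carries every product of cells $a \otimes b$ to a canonical lift for $\Gamma(u,v)$.
\end{rmk}

\section{Algebraic Quillen two-variable adjunctions}\label{quillensec}

We finish with the form that the theorem takes for model categories. A \emph{morphism of awfs} $\xi \colon (\bC_t,\bF) \to (\bC,\bF_t)$ on one category is a natural transformation between the middle objects that respects the factorizations, the comultiplications, and the multiplications. It gives functors
\[ \xi_* \colon \coalg{\bC_t} \to \coalg{\bC}, \qquad \xi^* \colon \alg{\bF_t} \to \alg{\bF} \]
over the arrow category, which act on structure maps by $s \mapsto \xi s$ and $p \mapsto p\xi$. By naturality of $\xi$, the canonical solutions for $(\xi_* j,f)$ and for $(j,\xi^* f)$ coincide. An \emph{algebraic model structure} is such a morphism whose two underlying weak factorization systems form a model structure \cite{riehlalgebraic}.

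\begin{defn}[Riehl {\cite[\S 7.3]{riehlmonoidal}}]
Let $\K$, $\M$, and $\N$ carry algebraic model structures
\[ \xi^\K \colon (\bC'_t,\bF') \to (\bC',\bF'_t), \quad \xi^\M \colon (\bC_t,\bF) \to (\bC,\bF_t), \quad \xi^\N \colon (\bL_t,\bR) \to (\bL,\bR_t). \]
An \emph{algebraic Quillen two-variable adjunction} on $(\otimes,\homl,\homr)$ consists of three two-variable adjunctions of awfs, with lifted pushout-products
\begin{align*}
T_0 &\colon \coalg{\bC'} \times \coalg{\bC} \to \coalg{\bL}, \\
T_1 &\colon \coalg{\bC'_t} \times \coalg{\bC} \to \coalg{\bL_t}, \\
T_2 &\colon \coalg{\bC'} \times \coalg{\bC_t} \to \coalg{\bL_t}.
\end{align*}
It is \emph{maximally coherent} if
\begin{equation}\label{coherent}
\xi^\N_* T_1 = T_0(\xi^\K_* \times 1), \quad
\xi^\N_* T_2 = T_0(1 \times \xi^\M_*), \quad
T_1(1 \times \xi^\M_*) = T_2(\xi^\K_* \times 1).
\end{equation}
\end{defn}

\begin{cor}[Riehl {\cite[\S 7.3]{riehlmonoidal}}]\label{quillencor}
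Suppose that $\J'$, $\I'$, $\J$, and $\I$ generate $(\bC'_t,\bF')$, $(\bC',\bF'_t)$, $(\bC_t,\bF)$, and $(\bC,\bF_t)$ respectively. Algebraic Quillen two-variable adjunctions on $(\otimes,\homl,\homr)$ correspond bijectively to triples of lifts of the pushout-product
\[ \I' \times \I \to \coalg{\bL}, \qquad \J' \times \I \to \coalg{\bL_t}, \qquad \I' \times \J \to \coalg{\bL_t}. \]
Such an adjunction is maximally coherent if and only if the three equations \eqref{coherent} hold on $\J' \times \I$, $\I' \times \J$, and $\J' \times \J$ respectively.
\end{cor}

\begin{proof}
The first assertion is Theorem \ref{mainthm}, used three times. For the second, let $(T,H_\ell,H_r)$ be any two-variable adjunction of awfs, with lifting function $\phi$. Let $\alpha$ and $\beta$ be morphisms of awfs into its two sources and $\zeta$ a morphism out of its target. The functors
\[ \zeta_* T(\alpha_* \times \beta_*), \qquad \beta^* H_\ell(\alpha_*^\op \times \zeta^*), \qquad \alpha^* H_r(\beta_*^\op \times \zeta^*) \]
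all solve problems for $(i,j,f)$ as $\phi$ does for $(\alpha_* i,\beta_* j,\zeta^* f)$. By Lemma \ref{mateslem}, they form a two-variable adjunction of awfs. Thus the two sides of each equation in \eqref{coherent} are the lifted pushout-products of two-variable adjunctions between the same awfs. By Theorem \ref{mainthm}, they are equal if they agree on the generators. The converse is clear.
\end{proof}

A monoidal algebraic model structure \cite[\S 8]{riehlmonoidal} is an algebraic model structure on a closed monoidal category, together with an algebraic Quillen two-variable adjunction on its tensor and homs, subject to the usual axiom on the cofibrant replacement of the unit. That axiom involves no further structure. So when it holds and the algebraic model structure is cofibrantly generated, Corollary \ref{quillencor} with $\K = \M = \N$ classifies the monoidal algebraic model structures by coalgebra structures on the pushout-products of generators.

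\end{document}
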